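\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\ov}{\overline}
\nc{\Q}{\mathbb{Q}}
\nc{\Z}{\mathbb{Z}}
\nc{\n}{\mathfrak{n}}
\nc{\HH}{\mathbf{H}}
\nc{\U}{\mathcal{U}}
\nc{\F}{\mathcal{F}}
\nc{\LRF}{\mathcal{LRF}}
\nc{\LFG}{\mathcal{LFG}}

\begin{document}

\title[An insertion rule for Ringel-Hall algebras]{An insertion rule for the Ringel-Hall algebras of rooted trees and Feynman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kremnizer and Szczesny identifies the Ringel-Hall algebras $\HH_{\LRF}$, $\HH_{\LFG}$ of rooted forests and Feynman graphs with the enveloping algebras of the Connes-Kreimer Lie algebras. We derive both cases from associativity and one counting identity, each of which we prove directly. The argument needs neither the Milnor-Moore theorem, nor the Poincar\'e-Birkhoff-Witt theorem, nor an auxiliary Hopf algebra.
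\end{abstract}

\maketitle

\section{Introduction}

The Connes-Kreimer Hopf algebras \cite{K}, \cite{CK}, \cite{CK1} have as bases the rooted forests and the disjoint unions of one-particle irreducible (1PI) Feynman graphs. In each case the product is the disjoint union $\oplus$, and the coproduct is
\[
X \mapsto \sum_{G \subset X} G \otimes X/G .
\]
Here $G$ is a collection of branches to be pruned from a forest, or a subgraph to be contracted in a graph. The reverse operations, grafting and insertion, give rise to Lie algebras $\n_T$ and $\n_{FG}$, spanned by the rooted trees and by the connected graphs.

Kremnizer and Szczesny \cite{KS} regard $G$ as a subobject of $X$ with quotient $X/G$, and form the corresponding Ringel-Hall algebras. Their main result \cite[Theorems 5.2 and 7.2]{KS} is that these are Hopf algebras, and that
\begin{equation} \label{main}
\HH_{\LRF} \cong \U(\n_T), \qquad \HH_{\LFG} \cong \U(\n_{FG}).
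\end{equation}
They check that the Ringel-Hall algebra is a graded connected cocommutative bialgebra, apply the Milnor-Moore theorem \cite{MM}, and compute the bracket of the primitive elements. For graphs, they match this bracket with insertion by quoting \cite{CK2}. The generalization in \cite{Sz} also rests on the Milnor-Moore theorem.

A second known route is to build another Hopf algebra, show that it is an enveloping algebra, and then show that it is dual to that of Connes and Kreimer. For trees, Panaite \cite{P} and Hoffman \cite{H} use the algebra of Grossman and Larson \cite{GL}. Oudom and Guin \cite{OG} avoid the Milnor-Moore theorem. They extend a pre-Lie product recursively to the symmetric algebra, obtain an associative product from a series of identities, and prove the duality for trees by means of the operator which adds a root.

In this paper we obtain \eqref{main} from a single identity. Let $e_M(X)$ be the number of isomorphisms from $M$ to $X$. For connected $A$, the Ringel-Hall product obeys the \emph{insertion rule}
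\[
e_A \times e_M = e_{A \oplus M} + \sum_p e_{M \circ_p A},
\]
where $p$ runs over the ways of inserting $A$ into $M$. For connected $M$, this computes the Lie bracket, as every proof of \eqref{main} must. Our point is that the bijection which proves it works unchanged for all $M$, and then does the remaining work as well. No second product has to be built or compared. The Jacobi identity, the bialgebra axiom, the antipode, and the comparison of brackets in \cite{CK2} all come out as consequences. The only fact about enveloping algebras that we use is their definition as Hopf algebras.

The individual ideas have precedents. Filtering by the number of components is the last step in \cite[Section 2]{OG}, which is the closest earlier proof, and is the method of Riedtmann \cite{Rie} and Joyce \cite{J} for Hall algebras of abelian categories. The insertion rule is an analogue of Riedtmann's formula for Hall numbers. For forests it is contained in substance in \cite[Section 4]{H} and \cite[Section 3]{OG}. For graphs we use subgraphs which retain every vertex, as in \cite{M}, \cite{MB}. None of these works is needed to follow the proofs.

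Section \ref{Hall} defines the Ringel-Hall algebra and deduces the isomorphism from three properties. Section \ref{trees} sets up rooted forests, and section \ref{HallLRF} verifies the three properties for them. Sections \ref{graphs} and \ref{HallLFG} do the same for Feynman graphs. Two points where the definitions of \cite{KS} need care are explained in remarks \ref{onePI} and \ref{morphisms}. Section \ref{further} treats integer coefficients and other field theories.

\section{Ringel-Hall algebras and enveloping algebras} \label{Hall}

In this section, ``object'' means either rooted forest or Feynman graph; the definitions are in sections \ref{trees} and \ref{graphs}. An object $X$ is determined up to isomorphism by the multiset of isomorphism classes of its connected components. We write $c(X)$ for the number of components, so that $c(\emptyset)=0$. The letters $A,B,C$ denote connected objects, that is, those with $c=1$. Each object $X$ has finitely many subobjects $G \subset X$, and each of these has a quotient $X/G$.

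Let $\F$ be the space of all $\Q$--valued functions on isomorphism classes of objects. Following \cite{KS}, put
\begin{gather}
(f \times g)(X) := \sum_{G \subset X} f(G)\, g(X/G), \label{product} \\
\Delta(f)(X,Y) := f(X \oplus Y), \qquad \epsilon(f) := f(\emptyset). \label{coproduct}
\end{gather}
The \emph{Ringel-Hall algebra} is the subspace $\HH \subset \F$ of finitely supported functions, with these operations. Here $\HH \otimes \HH$ is identified with the finitely supported functions of two variables. That $\HH$ is closed under $\times$ will be part of theorem \ref{general}.

Let $\delta_M$ be the characteristic function of the class of $M$, and let
\[
e_M(X) := |\on{Iso}(M,X)|, \qquad \textrm{so that } e_M = |\on{Aut}(M)|\, \delta_M .
\]
The $e_M$ form a basis of $\HH$. The \emph{Ringel-Hall Lie algebra} $\n$ is the span of the $e_A$ with $A$ connected. We also put
\[
a(A,B;C) := |\{ G \subset C \mid G \cong A, \; C/G \cong B \}| = (\delta_A \times \delta_B)(C).
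\]

We will verify the following properties for forests and for graphs.

\begin{enumerate}
\item \label{assoc} The product $\times$ on $\F$ is associative, with unit $1 = e_{\emptyset}$.
\medskip
\item \label{sum} The connected subobjects $G$ of $X \oplus Y$ are those of $X$ together with those of $Y$. The quotients are $(X/G) \oplus Y$ and $X \oplus (Y/G)$ respectively.
\medskip
\item \label{insert} For each connected $A$ and each $M$, there is a finite family of objects $M \circ_p A$, each having $c(M)$ components, such that
\begin{equation} \label{rule}
e_A \times e_M = e_{A \oplus M} + \sum_p e_{M \circ_p A}.
\end{equation}
\end{enumerate}

\begin{theorem} \label{general}
Suppose that properties \ref{assoc}--\ref{insert} hold. Then $\n$ is closed under the commutator of $\times$, and
\begin{align}
[e_A, e_B] &= \sum_p e_{B \circ_p A} - \sum_q e_{A \circ_q B}, \label{ebracket} \\
[\delta_A, \delta_B] &= \sum_{C} \big( a(A,B;C) - a(B,A;C) \big)\, \delta_C. \label{dbracket}
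\end{align}
The operations \eqref{product}, \eqref{coproduct} make $\HH$ a cocommutative Hopf algebra, and the inclusion of $\n$ extends to an isomorphism of Hopf algebras $\U(\n) \to \HH$.
\end{theorem}

\begin{proof}
Apply \eqref{rule} to $e_A \times e_B$ and to $e_B \times e_A$. The terms $e_{A \oplus B}$ cancel, which gives \eqref{ebracket}. The commutator therefore lies in $\n$, and evaluating it on connected objects gives \eqref{dbracket}. By property \ref{assoc}, the inclusion of $\n$ extends to an algebra homomorphism $\varphi: \U(\n) \to \F$.

Let $\U_n \subset \U(\n)$ be spanned by the products of at most $n$ generators $e_A$, and let $\HH_n$ be spanned by the $e_M$ with $c(M) \leq n$. Both are zero for $n<0$. By \eqref{rule} and induction on $n$,
\[
e_{A_1} \times \cdots \times e_{A_n} \equiv e_{A_1 \oplus \cdots \oplus A_n} \pmod{\HH_{n-1}}.
\]
In $\U(\n)$, reordering a product of $n$ generators changes it by an element of $\U_{n-1}$. Hence $\U_n/\U_{n-1}$ is spanned by one product for each multiset $\{A_1, \dots, A_n\}$. By the congruence, $\varphi$ sends this spanning family to a basis of $\HH_n/\HH_{n-1}$, so it induces an isomorphism between these quotients. By induction it maps each $\U_n$ bijectively to $\HH_n$. Thus $\HH$ is a subalgebra of $\F$, and $\varphi: \U(\n) \to \HH$ is an isomorphism of algebras.

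Since $e_A$ vanishes off the connected objects, property \ref{sum} gives, for $f \in \HH$,
\begin{align*}
(e_A \times f)(X \oplus Y) = {} & \sum_{G \subset X} e_A(G) f\big((X/G) \oplus Y\big) \\
& + \sum_{G \subset Y} e_A(G) f\big(X \oplus (Y/G)\big).
\end{align*}
In other words,
\[
\Delta(e_A \times f) = (e_A \otimes 1 + 1 \otimes e_A) \times \Delta(f).
\]
We also have $\Delta(1) = 1 \otimes 1$, $\epsilon(1) = 1$, and $\epsilon(e_A \times f) = 0$. The same four equations hold in $\U(\n)$, and determine its coproduct and counit. So $\varphi$ carries the Hopf algebra structure of $\U(\n)$ to the given operations on $\HH$.
\end{proof}

\begin{remark}
By \eqref{coproduct}, $f \in \HH$ is primitive exactly when it is supported on connected objects, so $\n$ is the Lie algebra of primitive elements. Also, \eqref{product} and \eqref{coproduct} are the transposes of the Connes-Kreimer operations. There are finitely many forests with a given number of vertices, and finitely many Feynman graphs with a given number of loops. Hence $\HH$ is the graded dual of the Connes-Kreimer Hopf algebra.
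\end{remark}

\begin{remark} \label{triples}
Both sides of \eqref{rule} count something. The value of the left side at $X$ is the number of \emph{triples}
\[
(G, \alpha, \beta), \qquad G \subset X, \quad \alpha: A \cong G, \quad \beta: M \cong X/G.
\]
These are the short exact sequences of \cite{KS}. Write $M \circ_0 A := A \oplus M$. The value of the right side is the number of \emph{pairs}
\[
(p, \psi), \qquad \psi: M \circ_p A \cong X,
\]
where $p=0$ is now allowed. In both of our settings, $M \circ_p A$ is built with a given subobject $A$ whose quotient is $M$. Transporting this along $\psi$ turns a pair into a triple. To prove \eqref{rule}, it suffices to show that each triple comes from exactly one pair.
\end{remark}

\section{Rooted trees and forests} \label{trees}

A \emph{rooted forest} $F$ is a finite disjoint union of finite rooted trees. Every vertex other than a root has a \emph{parent}, its neighbor in the direction of the root, and is a \emph{child} of that parent. An isomorphism is a bijection of vertices preserving roots and parents.

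\begin{definition}
A set $S$ of vertices of $F$ is \emph{admissible} if it contains all children of each of its elements. The \emph{subobjects} of $F$ are the forests $F|S$ induced on admissible sets. The \emph{quotient} $F/S$ is the forest induced on the complement of $S$.
\end{definition}

Admissible sets correspond to the admissible cuts of \cite{KS}, with the empty and full cuts allowed on each tree: $F|S$ is the pruned part, and $F/S$ is the part that remains attached to the roots.

For a tree $A$ and a vertex $p$ of a forest $M$, let $M \circ_p A$ be obtained from $A \oplus M$ by making the root of $A$ a child of $p$. This forest has $c(M)$ components, and contains $A$ as a subobject with quotient $M$.

\subsection{The Connes-Kreimer Lie algebra on rooted trees}

The space $\n_T$ has a basis consisting of the isomorphism classes of rooted trees. Its bracket is
\[
[A,B] := \sum_C \big( a(A,B;C) - a(B,A;C) \big)\, C .
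\]
In this setting $a(A,B;C)$ counts the edges of $C$ whose removal leaves a branch isomorphic to $A$ and a root component isomorphic to $B$.

\section{The Ringel-Hall algebra of $\LRF$} \label{HallLRF}

We write $\HH_{\LRF}$ for the algebra $\HH$ of rooted forests.

\begin{theorem}
$\HH_{\LRF}$ is a cocommutative Hopf algebra, and $A \mapsto \delta_A$ extends to an isomorphism of Hopf algebras $\U(\n_T) \to \HH_{\LRF}$.
\end{theorem}

\begin{proof}
By theorem \ref{general} and \eqref{dbracket}, it is enough to check the three properties.

Let $S \subset S'$ be sets of vertices of $F$. If $S'$ is admissible, then $S$ is admissible in $F|S'$ exactly when it is so in $F$. If $S$ is admissible, then $S' \setminus S$ is admissible in $F/S$ exactly when $S'$ is so in $F$. Both bracketings of $f \times g \times h$ therefore take the value
\[
\sum_{S \subset S' \textrm{ admissible}} f(F|S)\, g\big((F|S')/S\big)\, h(F/S')
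\]
at $F$. The function $e_\emptyset$ is a unit, because $F|S$ is empty only for $S = \emptyset$, and $F/S$ only when $S$ contains every vertex. This is property \ref{assoc}. Property \ref{sum} holds because a connected subforest lies in one component.

Finally, take a triple $(G,\alpha,\beta)$ in $X$, as in remark \ref{triples}. A pair $(p,\psi)$ inducing it must have $\psi = \alpha \sqcup \beta$ on vertices. The only possible edge between $G$ and the rest of $X$ joins the root of $G$ to its parent. So $\alpha \sqcup \beta$ is an isomorphism $M \circ_p A \cong X$ for exactly one $p$: if there is no parent then $p=0$, and otherwise $\beta(p)$ is the parent. This proves property \ref{insert}.
\end{proof}

\noindent {\bf Example:} Let $\bullet$ and $L$ be the trees with one and two vertices. The rule reads
\[
e_\bullet \times e_{\bullet \oplus \bullet} = e_{\bullet \oplus \bullet \oplus \bullet} + 2\, e_{L \oplus \bullet}.
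\]
Both sides equal $6$ at $\bullet \oplus \bullet \oplus \bullet$, and $2$ at $L \oplus \bullet$.

\section{Feynman graphs} \label{graphs}

As in \cite{KS}, we work with $\phi^3$ theory. A \emph{graph} $X$ has finitely many vertices and finitely many half-edges, each attached to one vertex. Some disjoint pairs of half-edges are designated as \emph{edges}, and form the set $E(X)$. The unpaired half-edges are the \emph{legs}. An isomorphism consists of bijections on vertices and on half-edges which preserve this structure; it may permute legs. To \emph{cut} an edge is to turn it into two legs. A \emph{bridge} is an edge whose cutting increases the number of components, or equivalently an edge which lies on no cycle.

For $S \subset E(X)$, define two graphs:
\begin{itemize}
\item $X|S$ is obtained by cutting every edge outside $S$. All vertices are kept.
\item $X/S$ is obtained by deleting the half-edges of $S$, and merging the vertices of each component of $X|S$ into one. Its edge set is $E(X) \setminus S$.
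\end{itemize}
For $S \subset S' \subset E(X)$, the definitions give
\begin{equation} \label{minors}
\begin{gathered}
(X|S')|S = X|S, \qquad (X|S')/S = (X/S)|(S' \setminus S), \\
X/S' = (X/S)/(S' \setminus S).
\end{gathered}
\end{equation}

\begin{definition}
A graph is \emph{good} if it has no bridge, each vertex has two or three half-edges, and each component has two or three legs. A set $S \subset E(X)$ is \emph{admissible} if $X|S$ is good. A \emph{Feynman graph} is a good graph in which every vertex is trivalent and every component has an edge.
\end{definition}

Feynman graphs are thus the disjoint unions of trivalent 1PI graphs with two or three legs and at least one loop. We allow the larger class of good graphs so that self-energy and vertex subgraphs can be contracted in the same way.

\begin{lemma} \label{contract}
Let $S$ be an admissible set in any graph $X$. Then $X$ is good if and only if $X/S$ is good.
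\end{lemma}

\begin{proof}
The vertices of $X$ are those of $X|S$, and the half-edges at a vertex of $X/S$ are the legs of a component of $X|S$. So both graphs satisfy the condition on vertices. The components of $X$ and $X/S$ correspond bijectively and have the same legs. This remains true after cutting an edge outside $S$, so such an edge is a bridge in both graphs or in neither. An edge in $S$ is not a bridge of $X$, since it lies on a cycle of $X|S$.
\end{proof}

Let $v$ be a bivalent vertex of a good graph, lying in a component with edges. Its half-edges belong to two distinct edges, since otherwise that component would have a bridge or no legs. To \emph{erase} $v$ is to delete it with its half-edges and to pair their partners. This is the inverse of subdividing an edge, and neither operation affects goodness.

The \emph{reduction} $\ov{X}$ of a good graph is obtained by discarding the edgeless components and erasing all remaining bivalent vertices. The order is immaterial, as each maximal path through bivalent vertices becomes one edge. The result is a Feynman graph, which is empty exactly when $X$ has no edges.

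\begin{definition}
The \emph{subobjects} of a Feynman graph $\Gamma$ are the graphs $\ov{\Gamma|S}$, one for each admissible set $S$. The corresponding \emph{quotient} is $\ov{\Gamma/S}$.
\end{definition}

These are the usual subgraphs and quotients. A component of the subgraph is replaced by a vertex if it has three legs, and by an edge if it has two, unless it is a whole component of $\Gamma$, in which case it disappears. As in \cite{CK1}, an edge of $\Gamma$ may join two different components of the subgraph.

We extend every $f \in \F$ to good graphs by $f(X) := f(\ov{X})$.

\begin{lemma} \label{reduce}
For every good graph $X$,
\[
(f \times g)(X) = \sum_{S \textrm{ admissible}} f(X|S)\, g(X/S).
\]
\end{lemma}

\begin{proof}
For a Feynman graph this is \eqref{product}. So it suffices to show that one step of the reduction leaves the sum unchanged. Discarding an edgeless component of $X$ merely discards it from each $X|S$ and $X/S$.

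Suppose $Y$ is obtained from $X$ by erasing $v$. An admissible set cannot contain exactly one of the two edges at $v$, for that edge would be a bridge. The sets $S$ containing both or neither correspond bijectively to the subsets $R \subset E(Y)$. If $S$ contains both, then $Y|R$ is $X|S$ with $v$ erased, and $Y/R = X/S$. If it contains neither, then $Y|R$ is $X|S$ without the edgeless component $v$, and $Y/R$ is $X/S$ with $v$ erased. In either case $S$ is admissible exactly when $R$ is, and they contribute equal terms.
\end{proof}

\begin{remark} \label{onePI}
The 1PI condition appears in the introduction of \cite{KS}, but is not repeated in its definitions of objects and subgraphs. The theorem requires it. The unit $u$ of a bialgebra satisfies $\Delta(u) = u \otimes u$, and the only nonzero solution in $\HH$ is $\delta_\emptyset$. So $X/G$ must be empty exactly when $G = X$. The one-loop triangle modulo itself is a bare vertex, which must therefore count as empty. But a vertex with a one-loop bubble attached to one leg, modulo that bubble, is also a bare vertex. This reducible graph must therefore be excluded.
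\end{remark}

\subsection{The Connes-Kreimer Lie algebra on Feynman graphs}

Let $A$ and $M$ be Feynman graphs, with $A$ connected.

\begin{definition}
A \emph{site} $p$ for $A$ in $M$ consists of a vertex $v$ and a bijection from the legs of $A$ to the half-edges at $v$. If $A$ has three legs, $v$ is a vertex of $M$. If $A$ has two legs, $v$ is the midpoint of an edge of $M$, regarded as a new bivalent vertex. The graph $M \circ_p A$ is obtained by replacing $v$ with $A$, identifying half-edges by the bijection.
\end{definition}

The set $E(A)$ is admissible in $M \circ_p A$, and contracting it gives back $M$, possibly with one edge subdivided. By lemma \ref{contract}, $M \circ_p A$ is a Feynman graph. It has $c(M)$ components, and contains $A$ as a subobject with quotient $M$.

The space $\n_{FG}$ has a basis consisting of the isomorphism classes of connected Feynman graphs. Its bracket is
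\[
[A,B] := \sum_p B \circ_p A - \sum_q A \circ_q B ,
\]
the sums being over all sites.

\section{The Ringel-Hall algebra of $\LFG$} \label{HallLFG}

We write $\HH_{\LFG}$ for the algebra $\HH$ of Feynman graphs.

\begin{theorem} \label{graphthm}
$\HH_{\LFG}$ is a cocommutative Hopf algebra, and $A \mapsto e_A$ extends to an isomorphism of Hopf algebras $\U(\n_{FG}) \to \HH_{\LFG}$.
\end{theorem}

\begin{proof}
By theorem \ref{general} and \eqref{ebracket}, it is again enough to check the three properties.

Expand the two bracketings of $f \times g \times h$ at $\Gamma$ by lemma \ref{reduce}. By \eqref{minors}, each is a sum of terms
\[
f(\Gamma|S)\, g\big((\Gamma|S')/S\big)\, h(\Gamma/S'), \qquad S \subset S' \subset E(\Gamma),
\]
with $S$ admissible. In $(f \times g) \times h$ the further condition is that $\Gamma|S'$ be good. In $f \times (g \times h)$ it is that $(\Gamma|S')/S$ be good. These conditions are equivalent by lemma \ref{contract}, applied to $\Gamma|S'$. The function $e_\emptyset$ is a unit, because $\ov{\Gamma|S}$ is empty only for $S = \emptyset$, and $\ov{\Gamma/S}$ only for $S = E(\Gamma)$. This is property \ref{assoc}. Property \ref{sum} holds because a connected subgraph lies in one component.

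Finally, take a triple $(G,\alpha,\beta)$ in a Feynman graph $X$, and let $S = E(G)$. In $X/S$ the subgraph $G$ has become one vertex $w$, and $\alpha$ identifies the legs of $A$ with the half-edges at $w$. The reduction of $X/S$ can remove no vertex other than $w$.

If $w$ is an edgeless component, then $G$ is a component of $X$, and a pair $(p,\psi)$ inducing the triple must have $p = 0$. Otherwise $w$ is a vertex, or the midpoint of an edge, of $\ov{X/S}$. Pulling back by $\beta$ both $w$ and the identification of its half-edges gives a site for $A$ in $M$, and $p$ must be this site. In either case $X$ is recovered from $X/S$ by replacing $w$ with $G$, so $\alpha$ and $\beta$ glue to an isomorphism $\psi: M \circ_p A \cong X$ which induces the triple. There is no other such $\psi$, since each vertex and half-edge of $M \circ_p A$ comes from $A$ or from $M$. By remark \ref{triples}, property \ref{insert} follows.
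\end{proof}

By \eqref{dbracket}, the theorem also holds for the second presentation of $\n_{FG}$ in \cite{KS}, whose bracket is defined by the numbers $a(A,B;C)$. The map is then $A \mapsto \delta_A$. Since $e_A = |\on{Aut}(A)|\,\delta_A$, we recover the isomorphism $A \mapsto |\on{Aut}(A)|\, A$ between the two presentations, which \cite{KS} quotes from \cite{CK2}.

\bigskip

\noindent {\bf Example:} Let $A$ be the one-loop triangle and $B$ the one-loop bubble, with $6$ and $4$ automorphisms. Let $C$ consist of two triangles sharing an edge, with a leg at each of the other two vertices. It has $4$ automorphisms. There are $12$ sites for $A$ in $B$, and all give $C$, so
\[
e_A \times e_B = e_{A \oplus B} + 12\, e_C .
\]
At $C$ the two triangles give the left side the value $2 \cdot 6 \cdot 4 = 48$, and the right side is $12 \cdot 4$.

\begin{remark} \label{morphisms}
In \cite{KS}, morphisms of Feynman graphs are composed by intersecting subgraphs. The two triangles of $C$ meet in a graph with four legs, which is not a Feynman graph (see \cite{B} on such overlaps), so that prescription does not cover every pair of morphisms. We make no assertion about composition. The Ringel-Hall algebras are defined in \cite{KS} by \eqref{product} and \eqref{coproduct}, so neither the statement \eqref{main} nor our proof depends on it.
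\end{remark}

\section{Further remarks} \label{further}

In the basis $e_M$, the proof of the isomorphism in theorem \ref{general} involves no division. It therefore also identifies $\bigoplus_M \Z\, e_M$ with the enveloping algebra over $\Z$ of the Lie ring $\bigoplus_A \Z\, e_A$.

Other field theories require only a change of definitions. Give each half-edge a color, fix an involution $t \mapsto t^*$ on colors, and let edges pair $t$ with $t^*$. A theory specifies which multisets of colors, of size at least three, may occur at a vertex. Call a bridgeless graph good if the colors at each vertex, and those of the legs of each component, form either such a multiset or a pair $\{t,t^*\}$. Read ``trivalent'' as ``not bivalent'', and ``three legs'' as ``at least three legs''. Require isomorphisms and the bijections in sites to preserve colors. The proofs of lemmas \ref{contract} and \ref{reduce} and of theorem \ref{graphthm} then apply as written, since they use only that vertices and components obey the same condition, and that every component has legs.

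\end{document}
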